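\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist{itemsep=2pt,topsep=4pt}
\allowdisplaybreaks[2]
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\K}{\mathsf{K}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\up}{\mathbf{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}

\title{A short proof of the Ornstein--Zernike asymptotics for finite connections in supercritical percolation}
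\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ornstein--Zernike asymptotics for the truncated two-point function of Bernoulli bond percolation on $\Z^d$, $d\ge3$, for every $p\in(p_c,1)$ and uniformly in the direction. The theorem is due to Aoun and Khettabi. Fribergh and Hammond gave a second proof and showed that the prefactor is analytic, which we also recover. The argument has two steps. Cutting a long finite cluster along parallel hyperplanes shows that many of its sections have bounded diameter. Inserting necks at these sections then gives an exponential separation of masses. The only inputs are the standard good-box estimate and the connectedness of exterior boundaries.
\end{abstract}

\section{Introduction}
\subsection{Context}
Ornstein and Zernike~\cite{OZ14} predicted that, away from criticality, a two-point function decays exponentially with a correction of order $\norm{x}^{-(d-1)/2}$. For subcritical percolation, this was proved along the axes by Campanino, Chayes and Chayes~\cite{CCC91} and in all directions by Campanino and Ioffe~\cite{CI02}. The latter proof, based on skeletons and cone-points, was developed further by Campanino, Ioffe and Velenik~\cite{CIV08}.

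Above $p_c$, one asks instead that the two points lie in the same \emph{finite} cluster. In the plane the correction is then $\norm{x}^{-2}$, see~\cite{CIL10}. For $d\ge3$ and $p$ near $1$, the Ornstein--Zernike (OZ) formula was obtained by Braga, Procacci and Sanchis~\cite{BPS04} along the axes and by Campanino and Gianfelice~\cite{CG11} in general.

Two recent proofs cover all $p>p_c$ when $d\ge3$. Both rest on the slide resampling of Fribergh and Hammond, who used it in~\cite{FH24} to prove stretched-exponential tails for the renewal blocks of a long finite cluster. Aoun and Khettabi~\cite{AK26}, who first proved the OZ formula in this generality, deduce a volume bound from these tails and then adapt the analysis of~\cite{CIV08}. Fribergh and Hammond~\cite{FH26} subsequently obtained exponential tails and an analytic prefactor, by a much more involved iteration of the slide.

The purpose of this paper is to prove the same theorem directly. We use no result from~\cite{FH24,AK26,FH26} or from the subcritical theory. Resampling, volume bounds, skeletons and cones are all replaced by two counting arguments.

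\subsection{Basic definitions and properties}
Throughout, $d\ge3$, $p\in(p_c(d),1)$ and $q=1-p$. Let $\Pp$ be the law of nearest-neighbour Bernoulli bond percolation on $\Z^d$, and let $C_0$ be the open cluster of the origin, seen as a graph. We write $|A|$ for the number of vertices of a graph $A$ and $\norm{\cdot}$ for the Euclidean norm. Diameters are taken in the supremum norm. Put
\[
 G_p(x)=\Pp(0\leftrightarrow x,\ |C_0|<\infty),\qquad
 \xi_p(x)=-\lim_{k\to\infty}\frac1k\log G_p(kx)\qquad(x\in\Z^d).
\]
The existence of this limit is classical, but it will also come out of the proof. As in~\cite{FH26}, we work with the domain of convergence
\[
 \K=\text{closure of }\Bigl\{t\in\R^d:\ \sum_x e^{t\cdot x}G_p(x)<\infty\Bigr\}.
\]
It is a compact convex neighbourhood of $0$ (Lemma~\ref{lem:tilt}).

Given $h\in\{-1,0,1\}^d\setminus\{0\}$, the \emph{height} of $z\in\Z^d$ is $h\cdot z$, and \emph{level} $k$ is the set of vertices of height $k$. The \emph{section} $A[k]$ of a graph $A\subset\Z^d$ is the set of its vertices in level $k$. Let
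\[
 N_{D,n}(A)=\#\{0<k<n:\ \diam A[k]\le D\}.
\]
We call the levels counted here \emph{narrow}.

\subsection{Main results}
The first theorem says that a long finite cluster has a positive density of narrow levels. For $t\in\R^d$, write $\sgn t=(\sgn t_1,\dots,\sgn t_d)$, with $\sgn 0=0$.

\begin{theorem}\label{thm:width}
Let $t\in\partial\K$ and $h=\sgn t$. There are $D,\rho,c,C\in(0,\infty)$ such that, for all $n\ge1$,
\[
 \sum_{x:\,h\cdot x=n}e^{t\cdot x}\,
 \Pp\bigl(0\leftrightarrow x,\ |C_0|<\infty,\ N_{D,n}(C_0)<\rho n\bigr)\le Ce^{-cn}.
\]
\end{theorem}

It is proved in Section~\ref{sec:width}. In Section~\ref{sec:OZ} we deduce \cite[Theorem~1.2]{AK26}, with the analyticity obtained in~\cite{FH26}.

\begin{theorem}\label{thm:OZ}
There is a real-analytic, and in particular continuous, function $\Psi_p:\mathbb S^{d-1}\to(0,\infty)$ such that
\[
 G_p(x)=\frac{\Psi_p(x/\norm{x})}{\norm{x}^{(d-1)/2}}\,e^{-\xi_p(x)}\,(1+o(1))
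\]
as $\norm{x}\to\infty$, uniformly in $x\in\Z^d$. Moreover, $\xi_p(x)=\max_{t\in\K}t\cdot x$, and $\partial\K$ is an analytic hypersurface with positive principal curvatures.
\end{theorem}

\subsection{Idea of the proof}
A finite cluster is surrounded by a surface of bad boxes whose size has an exponential tail. This is the argument of Kesten and Zhang~\cite{KZ90}. When $d\ge3$, it follows that most sections of a long cluster contain a bounded \emph{number} of vertices, a feature already exploited in~\cite{FH14,FH24}. The difficulty is that these vertices may be far apart.

To control their \emph{diameter}, we cut the cluster at a sparse set of such sections. Cutting where few edges are met is also the principle behind the choice of radii in~\cite{AK26}. The probability of the cluster does not factorise over the resulting open components, since neighbouring components share closed edges. We therefore take components for lattice adjacency, and make each of them connected by opening a bounded number of edges. The weight then factorises up to a constant per cut. Except in a few large slabs, a section of large diameter meets two fragments, and hence a fragment that makes no progress in height. Such fragments have an exponential cost, much like the backtracks and branches of~\cite{CI02}. This proves Theorem~\ref{thm:width}.

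At a narrow level, a neck passing through a single vertex can be inserted at bounded cost. If the cluster had no single-vertex section, the necks can be recognised afterwards. Summing over all sets of narrow levels gives the separation of masses, in the manner of the pattern theorems of Kesten~\cite{K63} and Madras~\cite{M99}. The conclusion is then the classical renewal computation, as in~\cite{NS66,CCC91,CI02,FH26}.

Measuring heights with $\sgn t$ rather than $t$ keeps the geometry simple. Heights are integers and change by at most one along an edge, while $t-\eta\sgn t$ still lies in the interior of $\K$ for small $\eta>0$.

\subsection{Extensions}
The assumptions $p>p_c$ and $d\ge3$ enter only through Lemma~\ref{lem:surface}. For $0<p<p_c$ and $d\ge2$, that lemma follows at once from the exponential tail of the cluster volume~\cite[Chapter~6]{G99}. The same proof therefore gives the subcritical OZ formula of~\cite{CI02}. We do not treat the point-to-plane results of~\cite{FH24,FH26}, whose renewal points are defined with respect to an arbitrary real direction.

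\subsection{Definitions and inputs}
Constants $c,C\in(0,\infty)$ may change from line to line. We use two known results.

\begin{enumerate}[label=(I\arabic*)]
\item\label{in:box} \emph{Good boxes} (a consequence of~\cite{GM90}; see \cite[Section~7.4]{G99} or~\cite{P96}). With probability tending to $1$ as $N\to\infty$, the configuration restricted to $[-N,N]^d$ has a cluster touching all faces of the box, and all its other clusters have diameter less than $N/3$.
\item\label{in:bdry} \emph{Exterior boundaries} (\cite{DP96}, \cite[Lemma~2]{T13}). Let $V\subset\Z^d$ be finite and connected. The vertices outside $V$ that are adjacent to $V$ and joined to infinity by a path avoiding $V$ form a $*$-connected set. Here $i,j$ are $*$-adjacent if $\norm{i-j}_\infty=1$.
\end{enumerate}

\paragraph{Levels.}
Given $h$, fix an index $a$ with $h_a\ne0$ and put $\up=h_ae_a$, so that $h\cdot\up=1$. The $d-1$ vectors
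\begin{equation}\label{eq:basis}
 e_b-h_b\up\in\{-1,0,1\}^d\qquad(b\ne a)
\end{equation}
form a $\Z$-basis of level $0$. A move by one of them can be made in at most two lattice steps, using only the current level and the one above. Hence \emph{any two or more consecutive levels induce a connected subgraph of $\Z^d$}.

\paragraph{Animals and weights.}
An \emph{animal} is a finite nonempty connected subgraph $A$ of $\Z^d$. Let $E(A)$ be its edge set, and let $\iota(A)$ be the number of lattice edges with at least one endpoint in $A$. Define
\begin{equation}\label{eq:weight}
 w(A)=(p/q)^{|E(A)|}\,q^{\iota(A)-2d},
\end{equation}
so that $\Pp(C_0=A)=q^{2d}w(A)$ if $0\in A$.

A \emph{marked animal} is an animal with a \emph{start} vertex and an \emph{end} vertex, possibly equal, considered up to translation. Unless stated otherwise, we place the start at $0$, and we denote the end by $X(A)$. Let $\cA$ be the set of marked animals and $\cA_n=\{A\in\cA:h\cdot X(A)=n\}$. For $A\in\cA_n$, write $N_D(A)=N_{D,n}(A)$. Finally, for $\mathcal E\subset\cA$, set
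\[
 w_s(A)=e^{s\cdot X(A)}w(A),\qquad w_s(\mathcal E)=\sum_{A\in\mathcal E}w_s(A),\qquad \chi(s)=w_s(\cA).
\]
Then
\begin{equation}\label{eq:dictionary}
 e^{s\cdot x}G_p(x)=q^{2d}\,w_s(\{A:X(A)=x\}),
\end{equation}
and $\K$ is the closure of $\{\chi<\infty\}$.

\section{A priori width control for long finite clusters}\label{sec:width}
We first bound the sizes of the sections, then describe the cutting procedure. The two are combined at the end of the section.

\subsection{The surface estimate}
Fix $h\in\{-1,0,1\}^d\setminus\{0\}$ and define
\[
 \sigma(A)=\sum_{k\in\Z}|A[k]|^{1/2}.
\]
Note that $A$ meets at most $\sigma(A)$ levels and that $|A|\le\sigma(A)^2$.

\begin{lemma}\label{lem:surface}
There is $\gamma>0$ such that $\sum_{A\in\cA}w(A)e^{\gamma\sigma(A)}<\infty$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer and $\Lambda_r(j)=(Lj+[-r,r]^d)\cap\Z^d$. Call $j\in\Z^d$ \emph{good} if the event in~\ref{in:box} holds in both $\Lambda_L(j)$ and $\Lambda_{3L}(j)$, and \emph{bad} otherwise. The probability $\varepsilon_L$ of being bad tends to $0$. On $\{|C_0|<\infty\}$, the set
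\[
 V=\{i\in\Z^d:C_0\text{ meets }\Lambda_L(i)\}
\]
is finite, connected and contains $0$. Let $\Gamma$ be its exterior boundary, as in~\ref{in:bdry}. Every lattice path from $V$ to infinity meets $\Gamma$.

If $\diam C_0>6L$, then every $j\in\Gamma$ is bad. Indeed, $C_0$ meets $\Lambda_{2L}(j)$ and leaves $\Lambda_{3L}(j)$, so it contains an open path of diameter at least $L$ inside $\Lambda_{3L}(j)$. If $j$ were good, this path would be connected to the crossing cluster of $\Lambda_L(j)$, and $j$ would belong to $V$.

The set $\Gamma$ is $*$-connected and meets both halves of the first coordinate axis. There are at most $C^g$ such sets of size $g$, with $C$ depending only on $d$. Each contains at least $g/7^d$ sites that are congruent modulo $7$, and these are bad independently. Hence, fixing $L$ large,
\begin{equation}\label{eq:peierls}
 \Pp(6L<\diam C_0<\infty,\ |\Gamma|=g)\le C^g\varepsilon_L^{g/7^d}\le e^{-g}\qquad(g\ge1).
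\end{equation}

We now compare $\sigma(C_0)$ with $|\Gamma|$ by a projection argument of Loomis--Whitney type. Let $S=\bigcup_{j\in\Gamma}\Lambda_{2L}(j)$. For $z\in C_0$ and $v\in\{-1,0,1\}^d\setminus\{0\}$, the line $z+\Z v$ meets $S$. To see this, take $i$ with $z\in\Lambda_L(i)$, and join the points $i,i+v,i+2v,\dots$ by changing one coordinate at a time. This path meets $\Gamma$, so $\norm{i+uv-j}_\infty\le1$ for some integer $u$ and some $j\in\Gamma$. Then $z+uLv\in\Lambda_{2L}(j)$.

Since $d\ge3$, we can choose two distinct vectors $v,v'$ in~\eqref{eq:basis}. To each $z\in C_0[k]$, associate a point of $S[k]$ on $z+\Z v$ and a point of $S[k]$ on $z+\Z v'$. This pair determines $z$, so $|C_0[k]|\le|S[k]|^2$. Therefore
\[
 \sigma(C_0)\le|S|\le(4L+1)^d|\Gamma|.
\]
By~\eqref{eq:peierls}, $\sigma(C_0)$ has an exponential tail on $\{|C_0|<\infty\}$. The sum in the lemma equals $q^{-2d}\,\mathbb E_p[|C_0|e^{\gamma\sigma(C_0)};|C_0|<\infty]$, which is finite for small $\gamma$ since $|C_0|\le\sigma(C_0)^2$.
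\end{proof}

\begin{lemma}\label{lem:tilt}
The set $\K$ is a compact convex neighbourhood of $0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s\in\Int\K$, there is $\lambda>0$ with $\sum_{A\in\cA}w_s(A)e^{2\lambda\sigma(A)}<\infty$.
\item Let $t\in\partial\K$ and $\delta=\min\{|t_i|:t_i\ne0\}$. Then $t-\eta\sgn t\in\Int\K$ for all $0<\eta\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi$ is convex and invariant under sign changes of the coordinates, hence so is $\K$. A straight segment of length $n$ has weight $(pq^{2d-2})^n$, so $\K$ is bounded. Since $|h\cdot X(A)|\le\sigma(A)$, Lemma~\ref{lem:surface} with $h=e_i$ gives $\chi(\pm\gamma e_i)<\infty$. Thus $0\in\Int\K$, and by convexity $\chi$ is finite on $\Int\K$.

For (i), choose $\theta\in(0,1)$ with $\chi(s/\theta)<\infty$, and sum the inequality
\[
 e^{s\cdot X(A)+(1-\theta)\gamma\sigma(A)}\le e^{s\cdot X(A)/\theta}+e^{\gamma\sigma(A)}
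\]
against $w(A)$. For (ii), we have $|t_i-\eta\sgn t_i|\le\theta|t_i|$ for every $i$, where $\theta=1-\eta/\norm{t}_\infty<1$. By symmetry and convexity, $t-\eta\sgn t\in\theta\K\subset\Int\K$.
\end{proof}

\subsection{Cutting an animal into fragments}\label{sec:fragments}
Fix an integer $M\ge1$. In this subsection, constants depend only on $p,d,M$. Let $A\in\cA_n$. A level $k\in\{0,\dots,n-1\}$ is \emph{thin} if at most $M$ lattice edges join $A[k]$ to $A[k+1]$.

Suppose that we are given thin levels $k_0<\dots<k_m$, with $m\ge1$. The $j$-th \emph{cut} is the set of all lattice edges joining $A[k_j]$ to $A[k_j+1]$, whether or not they belong to $A$. The cuts divide $\Z^d$ into $m+2$ \emph{regions}: the $m$ \emph{slabs} $\{k_{j-1}<h\cdot z\le k_j\}$, a lower half-space containing $0$, and an upper half-space containing $X(A)$. Each region meets $A$.

\paragraph{The algorithm.}
All choices below are made according to some fixed rule.
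\begin{enumerate}
\item Take the subgraph of $\Z^d$ \emph{induced} by the vertices of $A$, and delete the cut edges. Let $V_1,\dots,V_r$ be the vertex sets of its components. Each lies in one region. List them region by region from bottom to top, with $0\in V_1$ and $X(A)\in V_r$.
\item At most $2M$ cut edges touch $V_i$. As $A$ is connected, each component of the restriction of $A$ to $V_i$ contains an endpoint of one of them. We can therefore add at most $2M$ edges to this restriction and obtain an animal $P_i$ with vertex set $V_i$. We call $P_i$ a \emph{fragment}.
\item The fragments, joined by the cut edges, form a connected multigraph. Choose a self-avoiding path from $P_1$ to $P_r$ in it, called the \emph{route}. The start and end of a fragment on the route are the vertices at which the route enters and leaves it. The start of $P_1$ is $0$, and the end of $P_r$ is $X(A)$. In every other fragment, use one vertex as both start and end.
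\end{enumerate}
Forgetting positions, we obtain a list $(P_1,\dots,P_r)\in\cA^r$.

\paragraph{The energy estimate.}
\begin{lemma}\label{lem:energy}
We have $r\le3Mm$, and $w_s(A)\le C^m\prod_{i=1}^rw_s(P_i)$ for every $s\in\K$.
\end{lemma}

\begin{proof}
There are $b\le M(m+1)$ cut edges, and $r\le b+1\le3Mm$. The lattice edges joining different fragments are exactly the cut edges. Hence
\[
 \iota(A)=\sum_i\iota(P_i)-b,\qquad
 \Bigl||E(A)|-\sum_i|E(P_i)|\Bigr|\le b+2Mr,\qquad
 \Bigl\|X(A)-\sum_iX(P_i)\Bigr\|\le b.
\]
The claim follows from~\eqref{eq:weight}, since $\K$ is bounded.
\end{proof}

\paragraph{The entropy estimate.}
\begin{lemma}\label{lem:entropy}
A given list $(P_1,\dots,P_r)$ arises from at most $\prod_{i=1}^r\bigl(C|P_i|^{4M}\bigr)$ marked animals.
\end{lemma}

\begin{proof}
Give the edges of each cut distinct labels in $\{1,\dots,M\}$. For each $i$, record:
\begin{itemize}
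\item whether $P_i$ is the first fragment of its region;
\item the edges added to it in step 2;
\item for each cut edge touching it, the position of that edge relative to $P_i$, its label, and whether it belongs to $A$.
\end{itemize}
There are at most $2(d|P_i|+1)^{2M}(4dM|P_i|+1)^{2M}\le C|P_i|^{4M}$ possible records for $P_i$.

These records determine $A$. The first item gives the region of every fragment. A recorded cut edge points either up or down from its fragment, so we know the cut to which it belongs. Each cut edge is recorded exactly twice, and its cut and label allow us to match the two records. This gives the relative position of the two fragments it joins. The multigraph is connected, so all positions are determined. The last two items then give the edges of $A$. Its marks are the start of $P_1$ and the end of $P_r$.
\end{proof}

\paragraph{Idle fragments.}
A marked animal $P$ is \emph{idle} if $h\cdot X(P)\le0$. In particular, every fragment off the route is idle.

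\begin{lemma}\label{lem:idle}
If a level in one of the $m$ slabs meets two fragments, then it meets an idle fragment.
\end{lemma}

\begin{proof}
Suppose that neither fragment is idle. Then the route enters each of them through the lower cut of the slab and leaves through the upper cut. Between these two upward crossings, the route goes from above the slab to below it. Consecutive fragments of the route lie in consecutive regions, so some fragment of this slab is entered through the upper cut and left through the lower one. That fragment is idle and, being connected, meets every level of the slab.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}
\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $t\in\partial\K$ and $h=\sgn t$. We must bound $w_t(\{A\in\cA_n:N_D(A)<\rho n\})$. Take $\delta$ from Lemma~\ref{lem:tilt}(ii), and then $\lambda>0$ such that
\begin{equation}\label{eq:lambda}
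 \sum_{A\in\cA}w_{t-\delta h}(A)e^{2\lambda\sigma(A)}<\infty.
\end{equation}
Set
\[
 R=\frac{\delta+1}{2\lambda},\qquad M=\lceil4dR^2\rceil,\qquad
 \eta=\min\Bigl\{\delta,\frac{\lambda}{64}\Bigr\},\qquad s=t-\eta h.
\]
Let $\ell$ be a large integer, to be chosen last, and put $D=(32R\ell)^2$ and $\rho=1/(32\ell)$.

On $\cA_n$ we have $w_t=e^{\delta n}w_{t-\delta h}$. Thus $w_t(\cA_n)$ is finite, and we may assume $n\ge4\ell$. By~\eqref{eq:lambda}, we also have
\begin{equation}\label{eq:thick}
 w_t(\{A\in\cA_n:\sigma(A)>Rn\})\le Ce^{\delta n-2\lambda Rn}=Ce^{-n}.
\end{equation}
It remains to treat
\[
 \mathcal B_n=\{A\in\cA_n:\ \sigma(A)\le Rn,\ N_D(A)<\rho n\}.
\]

\emph{Choice of the cuts.} Let $A\in\mathcal B_n$. At least $n/2$ of the levels $0,\dots,n-1$ satisfy $|A[k]|\le4R^2$. These levels are thin, because a vertex has at most $d$ neighbours in the level above it. Put $m=\lfloor n/(4\ell)\rfloor\ge n/(8\ell)$. As $m\ell+1\le n/2$, we can take every $\ell$-th thin level, beginning with the lowest, to obtain $k_0<\dots<k_m$. Each slab then has at least $\ell$ levels. Let $(P_1,\dots,P_r)$ be the resulting list of fragments.

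\emph{The idle fragments are long.} A slab containing more than $D$ vertices of $A$ contributes more than $32R\ell$ to $\sigma(A)$. There are therefore at most $n/(32\ell)\le m/4$ such slabs. Also, at most $\rho n\le m/4$ slabs contain a narrow level. This leaves at least $m/2$ slabs in which all fragments have diameter at most $D$, while all sections have diameter greater than $D$. Every level of these slabs meets two fragments, so Lemma~\ref{lem:idle} gives
\begin{equation}\label{eq:long}
 \sum_{i:\,P_i\text{ idle}}\sigma(P_i)\ge\frac{\ell m}2\ge\frac n{16}.
\end{equation}

\emph{Summation.} The quantity
\[
 Z=\sum_{P\in\cA}w_s(P)\,|P|^{4M}\exp\bigl(\lambda\sigma(P)\mathbf1_{\{P\text{ idle}\}}\bigr)
\]
is finite. For the terms that are not idle, this follows from $|P|\le\sigma(P)^2$ and Lemma~\ref{lem:tilt}(i) applied at $s$. For the idle terms, it follows from~\eqref{eq:lambda}, because $w_s(P)\le w_{t-\delta h}(P)$ and $|P|^{4M}\le Ce^{\lambda\sigma(P)}$. Combining~\eqref{eq:long} with Lemmas~\ref{lem:energy} and~\ref{lem:entropy}, we get
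\[
 w_t(\mathcal B_n)=e^{\eta n}w_s(\mathcal B_n)
 \le e^{\eta n-\lambda n/16}\,C^m\sum_{r=1}^{3Mm}(CZ)^r
 \le e^{\eta n-\lambda n/16}\,\Theta^m,
\]
where $\Theta\ge1$ depends on neither $n$ nor $\ell$. Choose $\ell$ so that $\Theta^{1/(4\ell)}\le e^{\lambda/64}$. Then $w_t(\mathcal B_n)\le e^{-\lambda n/32}$, which together with~\eqref{eq:thick} proves the theorem.
\end{proof}

\section{Ornstein--Zernike theory without cones}\label{sec:OZ}
Until the final proof, fix $t\in\partial\K$, let $h=\sgn t$, and take $\delta$ from Lemma~\ref{lem:tilt}(ii).

\subsection{Separation of masses}
A \emph{renewal level} of $A\in\cA$ is an integer $k$ with $0<k<h\cdot X(A)$ and $|A[k]|=1$. Let $\cI$ be the set of \emph{irreducible} marked animals, that is, those with no renewal level.

\begin{lemma}\label{lem:neck}
For every $D$ there is $\kappa>0$ such that, for all $s\in\K$,
\[
 \sum_{A\in\cI}w_s(A)(1+\kappa)^{N_D(A)}\le\chi(s).
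\]
\end{lemma}

\begin{proof}
Let $k$ be a narrow level of a marked animal $A$. Put $S=A[k]$ and pick $z\in S$. Choose an animal $T$ that lies in levels $k+1$ and $k+2$ and contains $S+\up$ and $S+2\up$. This is possible because two consecutive levels induce a connected graph. Up to translation there are finitely many possible sets $S$, so we may take $|T|$ bounded in terms of $D$.

To \emph{insert a neck at $k$}, form the union of:
\begin{itemize}
\item the restriction of $A$ to heights at most $k$;
\item the restriction of $A$ to heights at least $k$, translated by $6\up$;
\item the animals $T$ and $T+3\up$, and the path $(z+2\up,z+3\up,z+4\up)$ joining them;
\item the edges $\{y,y+\up\}$ and $\{y+5\up,y+6\up\}$ for all $y\in S$.
\end{itemize}
Every component of either restriction meets $S$, so this union $A'$ is connected. Mark it at $0$ and $X(A)+6\up$. The quantities $|E(\cdot)|$ and $\iota(\cdot)$ change by amounts bounded in terms of $D$. Hence $w_s(A')\ge\kappa w_s(A)$ for all $s\in\K$, with $\kappa=\kappa(p,d,D)>0$. Given $k$, we recover $A$ from $A'$ by deleting levels $k+1,\dots,k+5$ and translating the upper part back.

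Now let $A\in\cI$, and let $J$ be any set of narrow levels of $A$. Insert necks at all levels of $J$, from the highest to the lowest, and call the result $A^J$. Each section $A[k]$ with $0<k<h\cdot X(A)$ has at least two vertices. So does each level of a neck other than its middle one, since it contains a translate of such a section. Thus the renewal levels of $A^J$ are exactly the middle levels of the necks. It follows that $A^J$ determines $J$ and $A$. Therefore
\[
 \chi(s)\ge\sum_{A\in\cI}\sum_Jw_s(A^J)\ge\sum_{A\in\cI}w_s(A)\sum_J\kappa^{|J|}
 =\sum_{A\in\cI}w_s(A)(1+\kappa)^{N_D(A)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gap}
There is an open ball $U$ centred at $t$ such that $w_s(\cI)<\infty$ for all $s\in U$.
\end{proposition}

\begin{proof}
Take $D,\rho$ from Theorem~\ref{thm:width} and $\kappa$ from Lemma~\ref{lem:neck}. Choose $\eta\in(0,\delta]$ with $e^\eta<(1+\kappa)^\rho$. Splitting according to whether $N_D(A)<\rho n$, we obtain for $n\ge1$
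\[
 w_t(\cI\cap\cA_n)\le Ce^{-cn}+e^{\eta n}(1+\kappa)^{-\rho n}\chi(t-\eta h).
\]
The right-hand side decays exponentially. Hence, for small $\varepsilon>0$,
\[
 w_{t+\varepsilon h}(\cI)\le\chi(t-\delta h)+\sum_{n\ge1}e^{\varepsilon n}w_t(\cI\cap\cA_n)<\infty,
\]
where the first term accounts for the idle animals. The convex set $\{s:w_s(\cI)<\infty\}$ thus contains $t+\varepsilon h$ and a ball around $t-\delta h$. It therefore contains a ball around $t$.
\end{proof}

\subsection{Decomposition into irreducible pieces}
\paragraph{Irreducible pieces.}
Among the $A\in\cI$ with $h\cdot X(A)>0$, let $\cI_{\mathrm b}$ consist of those whose end is the unique highest vertex, and $\cI_{\mathrm f}$ of those whose start is the unique lowest vertex. Put $\cI_{\mathrm m}=\cI_{\mathrm b}\cap\cI_{\mathrm f}$.

For $N\ge0$, splitting at the renewal levels is a bijection from the marked animals with exactly $N+1$ renewal levels onto $\cI_{\mathrm b}\times\cI_{\mathrm m}^N\times\cI_{\mathrm f}$. Its inverse glues the end of each piece to the start of the next. At a junction, the lattice edges touching both the lower and the upper part are precisely the $2d$ edges at the common vertex. Thus $|E(\cdot)|$, $\iota(\cdot)-2d$ and $X(\cdot)$ are additive under gluing, and $w_s$ is multiplicative.

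\paragraph{The weights.}
By Proposition~\ref{prop:gap}, the series
\[
 I(s)=w_s(\cI),\qquad B(s)=w_s(\cI_{\mathrm b})\,w_s(\cI_{\mathrm f}),\qquad H(s)=w_s(\cI_{\mathrm m})
\]
are holomorphic on $U+i\R^d$, and they are positive on $U$. The decomposition gives
\[
 \chi(s)=I(s)+B(s)\sum_{N\ge0}H(s)^N\qquad(s\in U).
\]
So, in $U$, $\chi$ is finite exactly where $H<1$. Since $h\cdot\nabla H\ge H>0$, we conclude that
\begin{equation}\label{eq:boundary}
 \K\cap U=\{s\in U:H(s)\le1\},\qquad \partial\K\cap U=\{s\in U:H(s)=1\}.
\end{equation}

Let $\mathsf p_s(y)=w_s(\{A\in\cI_{\mathrm m}:X(A)=y\})$. This weight is positive whenever $h\cdot y\ge3$. Indeed, levels $1,\dots,h\cdot y-1$ contain an animal that includes $\up$, $y-\up$ and at least two vertices of each level, and we can attach $0$ and $y$ to it. For $\theta\in[-\pi,\pi]^d$, keeping only the pairs $(y,y')=(4\up+e_j,4\up)$ gives
\[
 H(s)^2-|H(s+i\theta)|^2=\sum_{y,y'}\mathsf p_s(y)\mathsf p_s(y')\bigl(1-\cos\theta\cdot(y-y')\bigr)\ge c\norm{\theta}^2,
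\]
uniformly for $s$ in a compact subset of $U$. With the same uniformity,
\begin{equation}\label{eq:aperiodic}
 |H(s+i\theta)|\le H(s)e^{-c\norm{\theta}^2}.
\end{equation}

For $s\in\partial\K\cap U$, $\mathsf p_s$ is a probability measure. Its mean $\mu_s$ and covariance matrix $\Sigma_s$ are the gradient and the Hessian of $\log H$ at $s$. We have $h\cdot\mu_s\ge1$, and $\Sigma_s$ is positive definite by~\eqref{eq:aperiodic}. Let $U'$ be the open ball centred at $t$ with half the radius of $U$.

\begin{proposition}\label{prop:renewal}
As $\tau\to\infty$, uniformly over $s\in\partial\K\cap U'$ such that $x=\tau\mu_s\in\Z^d$,
\[
 e^{s\cdot x}G_p(x)=\frac{q^{2d}B(s)}{\sqrt{(2\pi\tau)^{d-1}\det\Sigma_s\;(\mu_s\cdot\Sigma_s^{-1}\mu_s)}}\,(1+o(1)).
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in $s$, because the closure of $U'$ is a compact subset of $U$. Let $f_{N,s}(x)$ be the $w_s$-weight of the marked animals with end $x$ and exactly $N+1$ renewal levels. For a small fixed $a>0$, the irreducible animals with end $x$ have total weight at most $e^{-ah\cdot x}I(s+ah)\le Ce^{-a\tau}$. By~\eqref{eq:dictionary}, it therefore suffices to estimate $\sum_{N\ge0}f_{N,s}(x)$. Fourier inversion gives
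\begin{equation}\label{eq:fourier}
 f_{N,s}(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}B(s+i\theta)H(s+i\theta)^Ne^{-i\theta\cdot x}\,d\theta.
\end{equation}

Substitute $\theta=\vartheta/\sqrt N$. By Taylor's formula,
\[
 B\bigl(s+i\vartheta/\sqrt N\bigr)H\bigl(s+i\vartheta/\sqrt N\bigr)^Ne^{-i\sqrt N\vartheta\cdot\mu_s}
 \longrightarrow B(s)e^{-\vartheta\cdot\Sigma_s\vartheta/2}
\]
as $N\to\infty$, locally uniformly in $\vartheta$. By~\eqref{eq:aperiodic}, the left-hand side has modulus at most $Ce^{-c\norm{\vartheta}^2}$ on the domain of integration. Writing $\varphi_s$ for the centred Gaussian density with covariance $\Sigma_s$, we obtain, uniformly in $x$,
\begin{equation}\label{eq:llt}
 N^{d/2}f_{N,s}(x)=B(s)\,\varphi_s\Bigl(\frac{x-N\mu_s}{\sqrt N}\Bigr)+o(1)\qquad(N\to\infty).
\end{equation}

Next, for small real $a$, apply~\eqref{eq:fourier} and~\eqref{eq:aperiodic} at $s+ah$. Since $\log H(s+ah)\le a\,h\cdot\mu_s+Ca^2$ and $x=\tau\mu_s$,
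\[
 f_{N,s}(x)=e^{-ah\cdot x}f_{N,s+ah}(x)\le C(N+1)^{-d/2}\exp\bigl(-a(\tau-N)\,h\cdot\mu_s+Ca^2N\bigr).
\]
Taking $a=\varepsilon(\tau-N)/(\tau+N)$, with $\varepsilon>0$ small and fixed, yields
\begin{equation}\label{eq:tail}
 f_{N,s}(x)\le C(N+1)^{-d/2}\exp\Bigl(-c\,\frac{(\tau-N)^2}{\tau+N}\Bigr).
\end{equation}

Fix $T\ge1$. By~\eqref{eq:tail}, the terms with $|N-\tau|>\tau/2$ sum to at most $Ce^{-c\tau}$, and those with $T\sqrt\tau<|N-\tau|\le\tau/2$ sum to at most $C\tau^{-(d-1)/2}e^{-cT^2}$. By~\eqref{eq:llt}, the remaining terms form a Riemann sum in $v=(\tau-N)/\sqrt\tau\in[-T,T]$. Letting $\tau\to\infty$ and then $T\to\infty$, we find
\[
 \tau^{(d-1)/2}\sum_{N\ge0}f_{N,s}(x)=B(s)\int_\R\varphi_s(v\mu_s)\,dv+o(1).
\]
The integral equals $\bigl((2\pi)^{d-1}\det\Sigma_s\,(\mu_s\cdot\Sigma_s^{-1}\mu_s)\bigr)^{-1/2}$. The main term is bounded away from $0$, so the proposition follows.
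\end{proof}

\subsection{Proof of Theorem~\ref{thm:OZ}}
\begin{proof}[Proof of Theorem~\ref{thm:OZ}]
By~\eqref{eq:boundary}, near each of its points $\partial\K$ is the zero set of an analytic function $\log H$ with nonzero gradient and positive definite Hessian. So $\partial\K$ is analytic and has positive principal curvatures. Its outer normal map, given locally by $s\mapsto\mu_s/\norm{\mu_s}$, is therefore a local analytic diffeomorphism to $\mathbb S^{d-1}$. It is surjective because $\K$ is compact, and injective because $\K$ is convex and $\partial\K$ contains no segment.

For $x\ne0$, let $s(x)\in\partial\K$ be the point with outer normal $x/\norm{x}$. It depends analytically on $x/\norm{x}$, and $s(x)\cdot x=\max_{t\in\K}t\cdot x$.

Cover $\partial\K$ by finitely many of the balls $U'$. If $s=s(x)$ lies in one of them, then $x=\tau\mu_s$ with $\tau=\norm{x}/\norm{\mu_s}\ge c\norm{x}$. Proposition~\ref{prop:renewal} gives, uniformly as $\norm{x}\to\infty$ in $\Z^d$,
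\begin{equation}\label{eq:final}
 G_p(x)=\frac{\Psi_p(x/\norm{x})}{\norm{x}^{(d-1)/2}}\,e^{-s(x)\cdot x}(1+o(1)),
\end{equation}
where
\[
 \Psi_p(x/\norm{x})=\frac{q^{2d}B(s)\norm{\mu_s}^{(d-1)/2}}{\sqrt{(2\pi)^{d-1}\det\Sigma_s\;(\mu_s\cdot\Sigma_s^{-1}\mu_s)}}.
\]
For each ball, this formula defines a positive analytic function on an open subset of $\mathbb S^{d-1}$. By~\eqref{eq:final}, two such functions agree at every rational direction in their common domain, and hence on all of it. They thus define a single analytic function on $\mathbb S^{d-1}$. Finally, applying~\eqref{eq:final} to $kx$ and letting $k\to\infty$ shows that the limit $\xi_p(x)$ exists and equals $s(x)\cdot x$.
\end{proof}

\end{document}
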